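\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\hd}{\hat d}
\newcommand{\hX}{\hat X}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\pr}{\operatorname{pr}}

\title{Uniform growth and convexity for automorphisms of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\phi$ be an automorphism of a virtually torsion-free hyperbolic group
$G$. We describe the length of $\phi^n(g)$, for all $g\in G$ and $n\in\Z$, up
to a factor that depends on neither $g$ nor $n$: it is a sum of terms
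$a(1+|n-p|)^\nu\lambda^n$, one for each pair $(\lambda,\nu)$ in a finite list
determined by $\phi$. In particular, length along an orbit is uniformly
comparable to a convex function. This sharpens Brinkmann's coarse convexity
theorem for free groups and extends it to a much larger class of groups.
\end{abstract}

\section*{Introduction}

Our goal is the theorem below. We derive it from a technical statement
(Theorem~\ref{tech}) whose proof builds on the relative hyperbolicity of
mapping tori, due in this generality to Dahmani and Krishna \cite{DK}. We write
$|g|$ for word length with respect to a fixed finite generating set, and
$\|g\|$ for the least length of a conjugate of $g$.

\begin{thm}\label{main}
Let $\phi$ be an automorphism of a virtually torsion-free hyperbolic group $G$.
There are a constant $K\geq1$, real numbers $\lambda_1,\dots,\lambda_q>0$, and
integers $\nu_1,\dots,\nu_q\geq0$ with the following property. Let $g\in G$,
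and let $L$ be either of the functions
\[
 L(n)=\|\phi^n(g)\|,\qquad L(n)=|\phi^n(g)|.
\]
Then there are $a_1,\dots,a_q\geq0$ and $p_1,\dots,p_q\in\Z$ such that
\[
 K^{-1}L(n)\leq\sum_{j=1}^q a_j\,(1+|n-p_j|)^{\nu_j}\lambda_j^n\leq K\,L(n)
 \qquad\text{for all } n\in\Z.
\]
\end{thm}

\begin{cor}\label{convex}
There is a constant $K'$, independent of $g$, such that $L$ is within a factor
$K'$ of a convex function on $\Z$, and such that for $N\geq 1$ and
$0\leq i\leq N$,
\[
 L(i)\leq K'\left(\frac{N-i}{N}\,L(0)+\frac iN\,L(N)\right).
\]
\end{cor}

Two earlier results are closest to ours. The first is uniform in $g$, but it is
only an upper bound.

\begin{thm}[Brinkmann \cite{Br}]\label{brink}
If $G$ is a finitely generated free group, then there is a constant $K$,
independent of $g$, such that $L(i)\leq K(L(0)+L(N))$ for $0\leq i\leq N$.
\end{thm}

Bridson and Groves \cite{BG} gave another proof in their work on the quadratic
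isoperimetric inequality for free-by-cyclic groups. (For that inequality, see
also Macura \cite{Ma} in the case of polynomial growth, and Sun \cite{Su} in
the case of one-ended torsion-free hyperbolic fibers.) The second result is
two-sided, but it is not uniform. For free groups, see Levitt \cite{Le}.

\begin{thm}[Coulon, Hilion, Horbez, and Levitt \cite{CHHL}]\label{polexp}
Let $G$ be toral relatively hyperbolic. For each $g\neq1$, the sequence $L(n)$,
$n\geq1$, is comparable to some $n^\nu\lambda^n$, with constants depending on
$g$. Only finitely many pairs $(\lambda,\nu)$ occur for a given $\phi$.
\end{thm}

Theorem~\ref{main} contains Theorem~\ref{brink} and the hyperbolic case of
Theorem~\ref{polexp}, and its proof uses neither. It describes the whole orbit,
including the arbitrarily long stretch that may pass before the asymptotic
behavior sets in. To our knowledge, Theorem~\ref{main} and
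Corollary~\ref{convex} are new even for free groups. They are not formal
consequences of the earlier results: the functions $1+\min\{|n|,M\}$, $M\in\N$,
satisfy the conclusions of Theorems~\ref{brink} and~\ref{polexp}, but not that
of Corollary~\ref{convex}.

\begin{rem}[A note on sharpness]
The weights in Corollary~\ref{convex} are optimal up to a constant factor, and
the shifts $p_j$ cannot be omitted. Unlike Theorem~\ref{polexp}, our results
fail for toral relatively hyperbolic groups; see Section~\ref{exsec}. Brinkmann
also shows that his constant can be computed from an improved relative train
track map. We make no claim about computability.
\end{rem}

Section~\ref{prelim} collects the results that we quote, states
Theorem~\ref{tech}, and deduces Theorem~\ref{main} and Corollary~\ref{convex}
from it. Section~\ref{hallsec} introduces hallways, and Section~\ref{exsec}
gives examples. The main new argument is in Section~\ref{relsec}: measured
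relative to the polynomially growing subgroups, lengths satisfy linear
recurrences up to bounded error. Section~\ref{polysec} treats polynomial
growth, and Section~\ref{pfsec} combines the two cases.

\section{Relative hyperbolicity and invariant trees}\label{prelim}

We use the basic geometry of hyperbolic spaces \cite{BH,CDP} freely. We write
$f\lesssim f'$ if $f\leq Kf'$, and $f\asymp f'$ if $f\lesssim f'\lesssim f$.
Unless we say otherwise, these constants and those in $O(\cdot)$ are
independent of $n$ and of the member of the family under discussion.

In a hyperbolic group, the stable length $|g|_\infty=\lim_m|g^m|/m$ satisfies
$\|g\|=|g|_\infty+O(1)$. In the torsion-free case we also have
$\|g\|\asymp|g|_\infty$. In particular, conjugacy length in a quasiconvex
subgroup is then comparable to conjugacy length in the whole group.

Except in the proofs of Theorem~\ref{main} and Corollary~\ref{convex}, $G$ is a
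torsion-free hyperbolic group with a finite symmetric generating set $S$. Let
\[
 \Gamma=\langle\, G,t \mid t^{-1}gt=\phi(g),\ g\in G\,\rangle
\]
be the mapping torus. The elements of $Gt^n$ have \emph{height} $n$. We say
that $g$ \emph{grows polynomially} if $\|\phi^n(g)\|$, $n\geq0$, is bounded by
a polynomial, and that $\phi$ grows polynomially if all $g\in G$ do.

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{DK}}]\label{dk}
There is a finite malnormal family of nontrivial quasiconvex subgroups
$H_i\leq G$ such that a nontrivial element grows polynomially if and only if it
is conjugate into some $H_i$. After $\phi$ is replaced by a positive power, we
have $\phi(H_i)=c_iH_ic_i^{-1}$ with $c_i\in G$, and $\Gamma$ is hyperbolic
relative to the subgroups $P_i=H_i\rtimes\langle tc_i\rangle$.
\end{thm}

Whenever the $H_i$ appear, we assume that this power has been taken. Then
$\phi_i(h)=c_i^{-1}\phi(h)c_i$ is a polynomially growing automorphism of the
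hyperbolic group $H_i$.

Let $(X,d)$ and $(\hX,\hd)$ be the Cayley graphs of $G$ with respect to $S$ and
$S\cup\bigcup H_i$. The map $\phi$ is bi-Lipschitz on $G$ for both metrics. By
\cite[Theorem 7.11]{Bo}, $G$ is hyperbolic relative to the $H_i$, so $\hX$ is
hyperbolic. A \emph{peripheral coset} is a set $Y=gH_i$. We choose nearest
point projections $\pi_Y\colon G\to Y$ for the metric $d$ such that
$\pi_{gY}(gx)=g\pi_Y(x)$, and we put $d_Y(x,y)=d(\pi_Y(x),\pi_Y(y))$.

\begin{thm}[{\cite[Section 1 and Theorem 3.1]{Si}, \cite[Theorem 4.25]{Os}}]
\label{relhyp}
There are $B,\epsilon>0$ such that the following hold for all $x,y\in G$.
\begin{enumerate}
\item If $Y\neq Y'$ are peripheral cosets, then $\pi_Y(Y')$ has $d$-diameter at
most $B$.
\item If $d_Y(x,y)>B$, then every geodesic from $x$ to $y$ in $\hX$ has an edge
with both endpoints in $Y$.
\item $d(x,y)\asymp\hd(x,y)+\sum_{Y:\,d_Y(x,y)>B}d_Y(x,y)$.
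\item If $g\neq1$ is not conjugate into any $H_i$, then
$\hd(x,g^mx)\geq\epsilon m$ for all $m\geq 0$.
\end{enumerate}
\end{thm}

Distinct peripheral cosets share at most one point, so by (2) the sum in (3)
has at most $\hd(x,y)$ terms.

If a finitely generated group is hyperbolic relative to subgroups $P_i$, and if
we add to a finite generating set a generating set of each $P_i$ whose Cayley
graph is hyperbolic, then the resulting Cayley graph is hyperbolic
\cite[Section 5]{ABO}. In our case, the Cayley graph of $P_i$ with respect to
$H_i\cup\{tc_i\}$ is quasi-isometric to a line. We obtain the following.

\begin{lem}\label{hatgamma}
The Cayley graph $\hat\Gamma$ of $\Gamma$ with respect to
$S\cup\{t\}\cup\bigcup H_i$ is hyperbolic.
\end{lem}

We also need the known structure of polynomially growing automorphisms.
Subscripts denote stabilizers.

\begin{prop}\label{trees}
Suppose that $G\neq1$ and that $\phi$ grows polynomially. After $\phi$ is
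replaced by a positive power, $\Gamma$ acts without inversions on a simplicial
tree $T$ such that $T/G=T/\Gamma$ is finite, all sufficiently long segments
have trivial pointwise stabilizer in $G$, and one of the following holds.
\begin{itemize}
\item[(a)] Each $G_e$ is trivial, and each $G_v$ is a proper, possibly trivial,
free factor of $G$.
\item[(b)] Each $G_e$ is infinite cyclic, and each $\Gamma_v$ contains an
element $t_v$ of height one that centralizes $G_v$ and fixes all edges at $v$.
Here $T$ may be a point.
\end{itemize}
\end{prop}

\begin{proof}
If $G=\Z$, let $T$ be a point. If $G$ is a nontrivial free product, then a
power of $\phi$ is irreducible relative to a maximal proper invariant free
factor system \cite[Section 2.4]{DK}. By \cite{FM}, it has a simplicial train
track representative on a tree as in (a). If the stretch factor exceeded one,
then the translation length of a legal element would grow exponentially. So the
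stretch factor is one, and the representative is an automorphism of the tree.
A further power acts trivially on $T/G$.

If $G$ is one-ended, let $T$ be the JSJ tree, refined along the
Nielsen--Thurston reducing curves \cite[Section 2.4]{DK},
\cite[Section 3]{CHHL}. It is $\phi$-invariant and acylindrical, with cyclic
edge groups and quasiconvex vertex groups. A power of $\phi$ acts trivially on
$T/G$ and induces on each vertex group either the trivial outer automorphism or
a pseudo-Anosov class. Polynomial growth excludes the latter, so there are
elements $t_v\in\Gamma_v$ of height one that centralize $G_v$. An edge $e$ at
$v$ is fixed by $t_vb$ for some $b\in G_v$. Then $b$ normalizes $G_e$, so
$b^m\in G_e$, where $m$ is the index of $G_e$ in its normalizer in $G$. Hence
$t_v^m$ fixes $e$. Only finitely many $m$ occur, and we pass to one more power.
\end{proof}

\begin{defn}
A \emph{term of type $(\lambda,\nu)$} is a function $a(1+|n-p|)^\nu\lambda^n$
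with $a\geq0$ and $p\in\Z$. A family of functions $\Z\to[0,\infty)$ is
\emph{tame} if there are $K\geq1$ and a finite set
$\Sigma\subset(0,\infty)\times\N$ such that each member is within a factor $K$
of a finite sum of terms with types in $\Sigma$. It is \emph{polynomially tame}
if we can take $\Sigma\subset\{1\}\times\N$.
\end{defn}

The number of terms is not restricted. A tame family therefore remains tame if
we add all translates and reflections of its members and all finite nonnegative
combinations of these. Finite unions of tame families are tame. If
$f(n+1)\asymp f(n)$ throughout a family, and the functions $n\mapsto f(kn)$
form a tame family for some $k\geq 1$, then the original family is tame. This
allows us to replace $\phi$ by a power. The same remarks apply to polynomially
tame families.

\begin{lem}\label{compress}
In the definition of a tame family, one term of each type suffices, after $K$
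and $\Sigma$ are enlarged. The finite pointwise limits of sequences in a tame
family form a tame family.
\end{lem}

\begin{proof}
We add $(\lambda,0)$ to $\Sigma$ for each $(\lambda,\nu)\in\Sigma$. The terms
of type $(\lambda,\nu)$ add up to $\lambda^nF(n)$, where
$F(n)=\sum a_j(1+|n-p_j|)^\nu$. Let $a=\sum a_j$, and let $p\in\Z$ minimize
$F$. The triangle inequality gives
\begin{align*}
 F(n)&\leq2^\nu\bigl(F(p)+a(1+|n-p|)^\nu\bigr),\\
 a(1+|n-p|)^\nu&\leq2^\nu\bigl(F(n)+F(p)\bigr)\leq 2^{\nu+1}F(n).
\end{align*}
So $F(n)\asymp F(p)+a(1+|n-p|)^\nu$, which proves the first claim.

For the second, consider a sequence of terms of type $(\lambda,\nu)$ whose
values at $0$ are bounded. Along a subsequence these values converge, and
either $p$ is constant or $|p|\to\infty$. The terms then converge pointwise to
a term of type $(\lambda,\nu)$ or $(\lambda,0)$, respectively. We apply this to
each of the finitely many types.
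\end{proof}

We can now state the technical result. Its proof is completed in
Section~\ref{pfsec}.

\begin{thm}\label{tech}
If $\phi$ is an automorphism of a torsion-free hyperbolic group $G$, then the
functions $n\mapsto\|\phi^n(g)\|$, $g\in G$, form a tame family.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
For $g\neq1$ we have $L\asymp1+L$. By Lemma~\ref{compress}, it is enough to
show that the functions $1+L$ form a tame family. Let $G_0$ be a torsion-free
characteristic subgroup of finite index $m$. Comparing stable lengths gives
$1+\|g\|\asymp1+\|g^m\|_{G_0}$, so the case of conjugacy length follows from
Theorem~\ref{tech} for $G_0$.

For word length we add a free generator, as in \cite{Br}, where the device is
attributed to Bestvina, Feighn, and Handel. Passing to a power, we assume that
$\phi$ acts trivially on $G/G_0$. Fix one of finitely many coset
representatives $c$, and write $\phi(c)=vc$ with $v\in G_0$. For $g_0\in G_0$
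we have $\phi^n(g_0c)=g_nc$, where $g_{n+1}=\phi(g_n)v$. Extend $\phi|_{G_0}$
to an automorphism $\psi$ of $G_0*\langle a\rangle$ by $\psi(a)=va$. Then
$\psi^n(g_0a)=g_na$, and
\[
 \|\psi^n(g_0a)\|=1+|g_n|_{G_0}\asymp1+|\phi^n(g_0c)|.
\]
Theorem~\ref{tech} for $\psi$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{convex}]
It suffices to show that $f(n)=(1+|n|)^\nu\lambda^n$ is comparable to a convex
function. If $\lambda=1$, then $f$ is convex. If $\lambda>1$, let
$\tilde f(n)=\sum_{j\geq0}(j+1)f(n-j)$. Then
$f\leq\tilde f\leq f\cdot\sum_{j\geq0}(j+1)^{\nu+1}\lambda^{-j}$, and
$\tilde f(n)-2\tilde f(n-1)+\tilde f(n-2)=f(n)>0$. The case $\lambda<1$ follows
by reflection.
\end{proof}

\section{Tracks and hallways}\label{hallsec}

The material in this section is essentially known. Hallways and flaring come
from Bestvina and Feighn \cite{BF}, and the method of subdividing a hallway
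along quasi-isometric sections is that of Mj and Sardar \cite{MS}. We prove the
versions that we need.

Let $Z$ be $X$ or $\hX$. For each point $z$ we fix a nearest vertex $[z]$,
making the same choice in both graphs when $z\in X$. A \emph{$C$-track} in $Z$
is a sequence $x=(x_n)_{n\in\Z}$ of points with
$d_Z(\phi[x_n],[x_{n+1}])\leq C$. An \emph{orbit} $(\phi^n(g))$ is a $0$-track,
and a $C$-track in $X$ is also a $C$-track in $\hX$.

A \emph{$C$-hallway} consists of two $C$-tracks $x,y$ and geodesics
$[x_n,y_n]$, its \emph{slices}. Their lengths $\ell_n$ satisfy
$1+\ell_{n+1}\asymp1+\ell_n$, with constants depending on $C$. The
\emph{position} of a track $z$ at time $n$ is the Gromov product
\[
 \pos_n(z)=(z_n\,|\,y_n)_{x_n}\in[0,\ell_n].
\]
The point of the slice at this distance from $x_n$ is the \emph{foot} of $z_n$.
Its distance from $z_n$ is $(x_n\,|\,y_n)_{z_n}+O(1)$.

\begin{lem}\label{sections}
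For each $C$ there is $C'\geq C$ such that the following hold in every
$C$-hallway.
\begin{enumerate}
\item The feet of a $C$-track form a $C'$-track.
\item If $z,z'$ are $C$-tracks and $\pos_n(z')-\pos_n(z)\geq C'$, then
$\pos_{n+1}(z')>\pos_{n+1}(z)$.
\item If no slice is a point, then there are homeomorphisms
$\gamma_n\colon[0,1]\to[x_n,y_n]$ with $\gamma_n(0)=x_n$ such that
$(\gamma_n(\theta))_n$ is a $C'$-track for every $\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Morse lemma, the image of a slice under $z\mapsto\phi[z]$ is at bounded
Hausdorff distance from the next slice. Projecting to that slice, we get a
uniform quasi-isometry $[0,\ell_n]\to[0,\ell_{n+1}]$ that coarsely respects
both endpoints. Such a map is increasing up to a bounded error. If both
intervals are nondegenerate, it is therefore uniformly close to an increasing
homeomorphism. We choose $\gamma_0$ and transport it by these homeomorphisms
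and their inverses, which gives (3).

The foot of $z_n$ is uniformly close to all three sides of a triangle
$x_ny_nz_n$. This property determines it up to bounded distance and is
preserved by quasi-isometries. Hence the map above takes $\pos_n(z)$ to within
a bounded distance of $\pos_{n+1}(z)$, which gives (1) and (2).
\end{proof}

\begin{lem}\label{flare}
For each $C$ there are $A=A(C)\geq1$ and $\mu>1$ with the following property.
If $\ell_n>A$ in a $C$-hallway in $\hX$, then for one choice of sign we have
$\ell_{n\pm j}\geq A^{-1}\mu^j\ell_n$ for all $j\geq0$.
\end{lem}

\begin{proof}
Let $C'$ be as in Lemma~\ref{sections}. We claim that there is $A_0\geq 1$ such
that for every $R$ there is $k$ with the following property: in a $C'$-hallway,
$\ell_{n-k},\ell_{n+k}\leq R$ implies $\ell_n\leq A_0$.

Height is $1$-Lipschitz on $\hat\Gamma$, so $(t^m[x_m])_m$ and $(t^m[y_m])_m$
are uniform quasigeodesics. Join their points at times $n\pm k$ by geodesics.
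By Lemma~\ref{hatgamma}, the resulting quadrilateral is $\delta'$-slim, where
$\delta'$ does not depend on $R$ or $k$. If $k>R+1+\delta'$, then comparing
heights shows that $t^n[x_n]$ is not $\delta'$-close to either of the two short
sides. So it is close to some $t^m[y_m]$. Then $|m-n|$ is bounded, and
$[x_n]^{-1}[y_n]$ has bounded length in $\hat\Gamma$. Since $\phi^{\pm1}$ are
Lipschitz for $\hd$, it also has bounded length in $\hX$. This proves the
claim.

Take $R=8A_0$ and the corresponding $k$, and consider a $C$-hallway. After an
arbitrarily small perturbation, no slice is a point. Using
Lemma~\ref{sections}(3), we cut $[0,1]$ into at most
$1+(\ell_{n-k}+\ell_{n+k})/R$ intervals whose images under $\gamma_{n-k}$ and
$\gamma_{n+k}$ have length at most $R$. The claim gives
\[
 \ell_n\leq A_0+\tfrac18(\ell_{n-k}+\ell_{n+k}).
\]
So $\ell_n>2A_0$ implies $\ell_{n\pm k}>2\ell_n$ for some sign. The same
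statement at time $n\pm k$ must hold with the same sign. Inductively,
$\ell_{n\pm jk}\geq2^j\ell_n$ for all $j\geq0$. The lemma follows with
$\mu=2^{1/k}$, since $1+\ell_{m+1}\asymp1+\ell_m$.
\end{proof}

A $C$-hallway in $\hX$ is \emph{$(C,R)$-elementary} if its two tracks consist
of vertices, $\ell_0\leq R$, and $\ell_n>A(C)$ for all $n$.

\begin{cor}\label{grow}
Consider a $C$-hallway in $\hX$ with $\ell_0\leq R$, where $R\geq1$, and let
$0\leq m\leq n$ or $n\leq m\leq0$.
\begin{enumerate}
\item If $\ell_m>AR$, then $\ell_n\geq A^{-1}\mu^{|n-m|}\ell_m$.
\item If the hallway is $(C,R)$-elementary, then
$\ell_n\gtrsim\mu^{|n-m|}\ell_m$, with a constant depending on $C$ and $R$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Lemma~\ref{flare} at time $m$. Growth in the direction away from $n$
would give $R\geq A^{-1}\mu^{|m|}\ell_m$. This is impossible in (1). In (2) it
is impossible once $\mu^{|m|}\geq R$, and at the boundedly many remaining times
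we have $\ell_m\asymp1$.
\end{proof}

\section{Examples}\label{exsec}

The first two examples show the limits of Theorem~\ref{main} and
Corollary~\ref{convex}.

\begin{ex}
Define $\phi$ on the free group $\langle a,b\rangle$ by $a\mapsto a$,
$b\mapsto ba$. Then $|\phi^n(ba^{-p})|=1+|n-p|$, so the shifts in
Theorem~\ref{main} must depend on $g$. For $p=0$ we have $L(0)=1$, and
$L(i)/L(N)\to\theta$ as $N\to\infty$ and $i/N\to\theta$. So the weight $i/N$ in
Corollary~\ref{convex} cannot be replaced by a function of $i/N$ of smaller
order. The other weight is symmetric.
\end{ex}

\begin{ex}
Define $\phi$ on $\Z^3$ by $(x,y,z)\mapsto(x+y,y+z,z)$. Then
\[
 \phi^n(0,-k,1)=\bigl(\tfrac12n(n-2k-1),\,n-k,\,1\bigr).
\]
The lengths at times $0$, $k$, and $2k+1$ are $k+1$, $\frac12k(k+1)+1$, and
$k+2$. So even Theorem~\ref{brink} fails for $\Z^3$ and for $\Z^3*\Z$.
\end{ex}

The next example is a simple version of the bulges in \cite[Section 3]{Br}.

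\begin{ex}
Let $a$ be a basis element of a free group, with $\phi(a)=a$. Then $x_n=1$ and
$y_n=a^{\max\{0,k-|n|\}}$ are $1$-tracks in $X$, and the functions
$1+d(x_n,y_n)$, $k\in\N$, do not form a tame family. So we cannot cut a hallway
into arbitrary pieces. In Section~\ref{polysec} we only use tracks whose error
is the same at every step. In Section~\ref{pfsec} we only use pieces that are
wide in $\hX$, so that exponential growth absorbs any bulge.
\end{ex}

\section{Growth of relative length}\label{relsec}

All tracks and hallways in this section lie in $\hX$, and $\delta$ is a
constant for which $\hX$ satisfies Gromov's four-point inequality. We prove the
following.

\begin{prop}\label{relprop}
For fixed $C$ and $R$, the functions $n\mapsto\ell_n$ of all
$(C,R)$-elementary hallways form a tame family.
\end{prop}

For $g\in G$, let $w_g(n)=\hd(1,\phi^n(g))$, $n\geq0$. Balls in $\hX$ are
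usually infinite, but they give rise to essentially finitely many such
functions.

\begin{lem}\label{finite}
For each $R$ there is a finite set of functions such that every $w_g$ with
$\hd(1,g)\leq R$ differs from one of them by a uniformly bounded amount.
\end{lem}

\begin{proof}
Otherwise there is a sequence $g_1,g_2,\dots$ in the ball with
$\sup_n|w_{g_k}(n)-w_{g_l}(n)|>l$ for all $k<l$. After passing to a
subsequence, we can write its members as
\[
 g=a_0h_1a_1\cdots h_ra_r,
\]
where the $a_j$ are constant along the sequence, and each $h_j$ runs through
pairwise distinct elements of a fixed subgroup $H_{i(j)}$. We choose the
subsequence and this expression so that $r$ is minimal. Clearly $r\geq1$. Put
\[
 Y^0=\{1\},\qquad Y^j=a_0h_1\cdots a_{j-1}H_{i(j)}\quad(1\leq j\leq r),
 \qquad Y^{r+1}=\{g\}.
\]
For $1\leq j<r$ we have $Y^j\neq Y^{j+1}$, since otherwise we could treat
$h_ja_jh_{j+1}$ as one letter and reduce $r$.

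For a coset $Y$ of $H_i$, define cosets $Y_n$, $n\in\Z$, by
\begin{equation}\label{flow}
 Y_0=Y,\qquad Y_{n+1}=\phi(Y_n)c_i.
\end{equation}
For a singleton $Y$, let $Y_n=\phi^n(Y)$. In both cases $(fY)_n=\phi^n(f)Y_n$
for $f\in G$. Choose points $z^j_n\in Y^j_n$. Each $z^j$ is a track with a
uniform constant. Call a time $n\geq0$ \emph{good} for $g$ if
\[
 d_{Y^j_n}(z^{j-1}_n,z^{j+1}_n)>4B\qquad\text{for }1\leq j\leq r.
\]

\emph{Step 1: All but finitely many $g$ in the sequence have infinitely many
good times.} Fix $j$ and $n$. The triple $(Y^{j-1},Y^j,Y^{j+1})$ is a translate
of $(U,V,h_jW)$, where $U$, $V=H_{i(j)}$, and $W$ do not depend on $g$. Fix
$u\in U_n$ and $w\in W_n$. The element $\phi^n(h_j)$ stabilizes $V_n$. If the
$j$-th inequality fails, then Theorem~\ref{relhyp}(1) gives
\[
 d\bigl(\pi_{V_n}(u),\,\phi^n(h_j)\pi_{V_n}(w)\bigr)\leq6B.
\]
This holds for at most $N_0$ values of $h_j$, where $N_0$ is the number of
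vertices in a ball of radius $6B$ in $X$. So each time is good for all but at
most $rN_0$ members of the sequence. Hence at most $rN_0$ members have only
finitely many good times. We discard them.

\emph{Step 2: At a good time, $(1\,|\,z^{j+1}_n)_{z^j_n}\leq1$ for
$1\leq j\leq r$.} This is the usual argument with Behrstock's inequality
\cite{Be}. We omit the subscript $n$ and show by induction that
$d_{Y^j}(1,z^{j+1})>2B$. For $j=1$ this holds because the time is good. Suppose
that it holds for some $j<r$. Then $d_{Y^j}(1,z)>B$ for all $z\in Y^{j+1}$, so
$\hd(1,Y^j)<\hd(1,Y^{j+1})$ by Theorem~\ref{relhyp}(2). In the same way,
$d_{Y^{j+1}}(1,z^j)>2B$ would imply the reverse inequality. Thus
$d_{Y^{j+1}}(1,z^j)\leq2B$, and therefore $d_{Y^{j+1}}(1,z^{j+2})>2B$. This
completes the induction. Now a geodesic from $1$ to $z^{j+1}$ meets $Y^j$,
which has $\hd$-diameter one.

\emph{Step 3: Conclusion.} Up to a bounded error, the Gromov product in Step~2
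is the distance between $z^j_n$ and its foot on $[1,z^{j+1}_n]$. By
Lemma~\ref{sections}(1), these distances are the slice lengths of a hallway
with a uniform constant. At time $0$ they are bounded independently of $g$, and
by Steps 1 and~2 they do not tend to infinity. By Corollary~\ref{grow}(1), they
are bounded independently of $g$ and $n\geq0$. Summing over $j$, we get
\[
 w_g(n)=\sum_{j=0}^r\hd(z^j_n,z^{j+1}_n)+O(1)
       =\sum_{j=0}^r\hd(Y^j_n,Y^{j+1}_n)+O(1).
\]
Up to translation, the pair $(Y^j,Y^{j+1})$ does not depend on $g$. So the last
sum does not depend on $g$, contrary to the choice of the sequence.
\end{proof}

An orbit that meets one slice of a hallway may be far from later slices. The
next lemma lets us recover positions from distances nonetheless.

\begin{lem}\label{separate}
Given $C$ and $R\geq1$, there are an integer $E\geq1$ and $\mu>1$ with the
following property. Consider a $C$-hallway with $\ell_0\leq R$ and two
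$C$-tracks $z,z'$, and let $\omega_n=\pos_n(z')-\pos_n(z)$. If $\omega_m\geq E$
for some $m\geq0$, then $\omega_n\geq(\delta+1)\mu^{n-m}$ for all $n\geq m$.
Moreover, whenever $\omega_n>\delta$, we have
\begin{equation}\label{dist}
 \hd(z_n,z'_n)=\hd(x_n,z_n)+\hd(x_n,z'_n)-2\pos_n(z)
\end{equation}
up to an error of at most $2\delta$.
\end{lem}

\begin{proof}
The feet of $z$ and $z'$ bound a $C'$-hallway with slice lengths $|\omega_n|$,
and $|\omega_0|\leq R$. Take $E>A(C')\max\{R,C',\delta+1\}$. By
Corollary~\ref{grow}(1), $|\omega_n|\geq\max\{C',\delta+1\}\mu^{n-m}$ for
$n\geq m$. By Lemma~\ref{sections}(2), the sign of $\omega_n$ does not change.

Now let $\omega_n>\delta$ and $\beta=(z_n\,|\,z'_n)_{x_n}$. The four-point
inequality gives $\beta\geq\pos_n(z)-\delta$ and
$\pos_n(z)\geq\min\{\beta,\pos_n(z')\}-\delta$. The minimum must be $\beta$. So
$|\beta-\pos_n(z)|\leq\delta$, which is \eqref{dist}.
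\end{proof}

Let $\Theta$ be the shift operator, $(\Theta w)(n)=w(n+1)$. We call
$w\colon\N\to\R$ \emph{almost recurrent} if $Q(\Theta)w$ is bounded for some
nonzero real polynomial $Q$. Such functions form a vector space that contains
the bounded functions.

\begin{lem}\label{recurrent}
Every $w_g$ is almost recurrent.
\end{lem}

\begin{proof}
Consider the hallway with $x_n=1$ and $y_n=\phi^n(g)$, and take $E$ from
Lemma~\ref{separate}. In the space of functions $\N\to\R$ modulo bounded
functions, let $V$ be the span of all $w_f$ with $\hd(1,f)\leq4E$. By
Lemma~\ref{finite}, $V$ has finite dimension. So it suffices to show that
$\Theta^mw_g\in V$ for every $m\geq0$.

This is clear if $\ell_m<2E$. Otherwise, subdivide the $m$-th slice at vertices
into $r\geq2$ segments with lengths in $[E,2E]$. Let $x=z^0,z^1,\dots,z^r=y$ be
the orbits that pass through the subdivision points at time $m$. For $n\geq m$,
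formula \eqref{dist} applies to any two of them, and it gives
\[
 \hd(x_n,y_n)=\sum_{j=1}^{r-1}\hd(z^{j-1}_n,z^{j+1}_n)
 -\sum_{j=1}^{r-2}\hd(z^j_n,z^{j+1}_n)
\]
up to an error of at most $4r\delta$. As a function of $n-m$, each distance on
the right is some $w_f$ with $\hd(1,f)\leq4E$.
\end{proof}

\begin{lem}\label{jordan}
Let $w>0$ be almost recurrent, with $w(n+1)\asymp w(n)$ and $w(n)\gtrsim\mu^n$
for some $\mu>1$. Then $w(n)\asymp(1+n)^\nu\lambda^n$ for some $\lambda>1$ and
$\nu\in\N$. All constants here may depend on $w$.
\end{lem}

\begin{proof}
Let $Q(\Theta)w$ be bounded, where $Q$ is monic of degree $r$ with companion
matrix $M$. The vectors $v_n=(w(n),\dots,w(n+r-1))$ satisfy
$v_{n+1}=Mv_n+O(1)$ and $\|v_n\|\asymp w(n)$. Write $v_n=v_n^++v_n^0$ according
to the generalized eigenspaces for the eigenvalues of modulus $>1$ and $\leq1$.
Then $v_n^0$ is polynomially bounded. On the first subspace, $M^{-n}$ decays
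exponentially. So $v=\lim M^{-n}v_n^+$ exists, and $v_n^+=M^nv+O(1)$. As $w$
grows exponentially, $v\neq0$. The Jordan form of $M$ gives
$\|M^nv\|\asymp(1+n)^\nu\lambda^n$ with $\lambda>1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{relprop}]
We first consider $n\geq0$. Take $E$ and $\mu$ from Lemma~\ref{separate}. By
Corollary~\ref{grow}(2), there is $k$, depending only on $C$ and $R$, such that
$\mu^k\geq2E$ and $\ell_n\geq3E$ for $n\geq k$. For $j\geq1$, let $z^{-j}$ and
$z^j$ be the orbits that pass at time $jk$ through the vertices of the slice at
distance $E$ from $x_{jk}$ and from $y_{jk}$, respectively. We say that they
are \emph{launched} at time $jk$. A \emph{tile} is a pair $(z,z')$ of
consecutive members of
\[
 \dots,z^{-2},z^{-1},z^1,z^2,\dots.
\]
Its \emph{width} is $\omega_n=\pos_n(z')-\pos_n(z)$, and its \emph{birth time}
$m$ is the later of the two launch times. At most two tiles are born at any
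time.

Lemma~\ref{separate}, applied to $(x,z^{-j})$ and $(z^j,y)$, shows that at time
$(j+1)k$ the feet of $z^{-j}$ and $z^j$ are at least $2E$ from the respective
ends of the slice. Hence every tile has $\omega_m\geq E$, and so
$\omega_n\geq(\delta+1)\mu^{n-m}$ for $n\geq m$. For $jk\leq n<(j+1)k$, the
widths of the tiles born by time $n$ add up to
$\pos_n(z^j)-\pos_n(z^{-j})=\ell_n+O(1)$. Therefore
\begin{equation}\label{tiles}
 \ell_n\asymp1+\sum_{\text{tiles with }m\leq n}\omega_n\qquad(n\geq0).
\end{equation}

Let $u,z,z',u'$ be four consecutive orbits, and let $m$ be the birth time of
$(z,z')$. All four are launched within time $2k$ of $m$. So at time $m$, those
with negative index are uniformly close to $x_m$, and those with positive index
are uniformly close to $y_m$. Both signs occur only if $m\leq2k$, and then
$\ell_m$ is bounded. Thus $u_m,z_m,z'_m,u'_m$ are at uniformly bounded distance
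from each other. For $n\geq m$ we have
\[
 2\omega_n=\hd(u_n,z'_n)+\hd(z_n,u'_n)-\hd(u_n,z_n)-\hd(z'_n,u'_n)+O(1).
\]
Indeed, this follows from \eqref{dist} if $n\geq m+k$, and before that time all
terms are bounded.

By Lemmas~\ref{recurrent} and~\ref{finite}, the functions
$n\mapsto\omega_{m+n}$ are almost recurrent, and for all tiles in all our
hallways they fall into finitely many classes, within which they differ by
uniformly bounded amounts. These functions are at least $1$, and they are slice
lengths of $C'$-hallways, so consecutive values are comparable. We apply
Lemma~\ref{jordan} to one member of each class and conclude that
\[
 \omega_n\asymp(1+n-m)^\nu\lambda^{n-m}\qquad(n\geq m).
\]
Here the constants are uniform, $\lambda>1$, and the type $(\lambda,\nu)$ of
the tile lies in a finite set.

For $n\in\Z$, let $F^+(n)=1+\sum(1+|n-m|)^\nu\lambda^{n-m}$, where the sum is
over all tiles. The tiles with $m>n$ contribute $O(1)$. By \eqref{tiles},
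$F^+(n)\asymp\ell_n$ for $n\geq0$, while $F^+(n)\asymp1$ for $n\leq0$.
Increasing $m$ by $j$ multiplies a summand by at most $(1+j)^\nu\lambda^{-j}$,
which is summable in $j$. So $F^+$ changes by a bounded factor if we keep only
one oldest tile of each type, and the functions $F^+$ form a tame family.

All arguments in this section apply equally with time reversed. They give a
tame family of functions $F^-$ with $F^-(n)\asymp\ell_n$ for $n\leq0$ and
$F^-(n)\asymp1$ for $n\geq0$. Finally, $\ell_n\asymp F^+(n)+F^-(n)$.
\end{proof}

\section{Automorphisms of polynomial growth}\label{polysec}

In this section $\phi$ grows polynomially. We argue by induction over invariant
splittings, as is customary in this setting (compare \cite{Ma}). The induction
requires a more general statement than the one we are after.

We give each coset $Gt^n\subset\Gamma$ the metric $d(a,b)=|a^{-1}b|$. If
$s\in\Gamma$ has height one, an \emph{$s$-line} is a sequence $x_n=x_0s^n$ with
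$x_0\in G$. Its \emph{generator} is $\sigma=x_0sx_0^{-1}$, so that
$x_n=\sigma^nx_0$. For two lines, put
\[
 D_{x,y}(n)=1+d(x_n,y_n).
\]
The sequences $x_n^{-1}y_n$ are essentially the double palangres of
\cite{CHHL}, which play a similar role there.

\begin{prop}\label{polyprop}
Let $\Omega\subset\Gamma$ be a finite set of elements of height one. The
functions $D_{x,y}$, where $x$ is an $s$-line, $y$ is an $s'$-line, and
$s,s'\in\Omega$, form a polynomially tame family. In particular, so do the
functions $n\mapsto|\phi^n(g)|$, $g\in G$.
\end{prop}

The last assertion is the case $x_n=t^n$, $y_n=gt^n$. We use induction on the
rank of $G$, the trivial group being obvious. Since
$D_{x,y}(n+1)\asymp D_{x,y}(n)$, we may replace $\phi$ and the elements of
$\Omega$ by their $k$-th powers. So we may assume that there is a tree $T$ as
in Proposition~\ref{trees}. Choose a representative of each orbit of edges,
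write $\bar e$ for the representative of $e$, and put
\[
 X_n(e)=\{\gamma\in Gt^n:\gamma\bar e=e\}.
\]

\begin{lem}\label{cross}
Given vertices $o,o'$ of $T$, there is $\kappa$ with the following property.
Let $a,b\in Gt^n$, and let $e_1,\dots,e_r$ be the edges of $[ao,bo']$. Then
$r\leq\kappa(1+d(a,b))$, and every geodesic from $a$ to $b$ in $Gt^n$ passes
within $\kappa$ of $X_n(e_1),\dots,X_n(e_r)$, in this order. Consequently,
\begin{equation}\label{minformula}
 1+d(a,b)\asymp\min\sum_{j=0}^r\bigl(1+d(q_j,q_{j+1})\bigr),
\end{equation}
where $q_0=a$, $q_{r+1}=b$, and the minimum is over all $q_j\in X_n(e_j)$.
\end{lem}

\begin{proof}
Let $a=\gamma_0,\dots,\gamma_l=b$ be the vertices of the geodesic. Join
$\gamma_0o,\dots,\gamma_lo,\gamma_lo'$ by segments in $T$. The $i$-th segment
is the $\gamma_i$-translate of one of finitely many segments, so its edges have
the form $\gamma_ig\bar e$ with $g$ in a fixed finite subset of $G$. The
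resulting path crosses all of $e_1,\dots,e_r$, and the first crossings occur in
this order.
\end{proof}

\begin{lem}\label{axes}
Fix nontrivial $\rho,\rho'\in G$. For each $g\in G$ there are $a\geq1$,
$\mathbf u\in\R^2$, and a linear map $M\colon\R^2\to\R^2$ such that
\[
 1+|\rho^{-k}g\rho'^{\,l}|\asymp a+\|\mathbf u+M(k,l)\|_1
 \qquad(k,l\in\Z).
\]
The constants do not depend on $g$, and only finitely many $M$ occur.
\end{lem}

\begin{proof}
Translating $(k,l)$, we may assume that $g$ is shortest in
$\langle\rho\rangle g\langle\rho'\rangle$. Then $1$ and $g$ realize the
distance between the quasiconvex sets $\langle\rho\rangle$ and
$g\langle\rho'\rangle$. If $|g|$ exceeds a constant, every geodesic between
these sets passes close to $1$ and $g$, and our function is comparable to
$1+|g|+|k|+|l|$. Finitely many $g$ remain. If the two sets have no common limit
point in $\partial G$, the function is comparable to $1+|k|+|l|$. Otherwise
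$\rho^\beta=g\rho'^{\,\beta'}g^{-1}$ for some $\beta,\beta'\neq0$. The function
is then invariant under translation by $(\beta,\beta')$, and it is comparable
to $1+|\beta'k-\beta l|$.
\end{proof}

\begin{lem}\label{elliptic}
Proposition~\ref{polyprop} holds if every element of $\Omega$ fixes a vertex of
$T$.
\end{lem}

\begin{proof}
Fix $s,s'\in\Omega$ and vertices $o,o'$ fixed by them. The segment
$[x_no,y_no']$ does not depend on $n$. Let $v_0,\dots,v_r$ be its vertices and
$e_1,\dots,e_r$ its edges. For each representative edge, choose an element of
height one that fixes it and a generator of its stabilizer in $G$. The points
that compete in \eqref{minformula} for $D_{x,y}(n)$ are then
\[
 q_j=g_js_j^nb_j^{k_j}\qquad(0\leq j\leq r+1,\ k_j\in\Z).
\]
Here $(g_0,s_0,b_0)=(x_0,s,1)$ and $(g_{r+1},s_{r+1},b_{r+1})=(y_0,s',1)$. For
$1\leq j\leq r$, the element $g_j\in G$ satisfies $g_j\bar e_j=e_j$, and
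$s_j,b_j$ are the elements chosen for $\bar e_j$.

Fix $j\leq r$ and write $v_j=fv$, with $f\in G$ and $v$ in a finite set of
orbit representatives. For $i\in\{j,j+1\}$, the vertex $g_i^{-1}v_j$ is $o$,
$o'$, or an endpoint of a representative edge, and it is fixed by $s_i$ and
$b_i$. So it equals $f_iv$ with $f_i$ in a fixed finite subset of $G$.
Replacing $q_i$ by
\[
 f^{-1}q_if_i=\tilde g_i\,\tilde s_i^{\,n}\,\tilde b_i^{\,k_i},\qquad
 \tilde g_i=f^{-1}g_if_i,\quad\tilde s_i=f_i^{-1}s_if_i,\quad
 \tilde b_i=f_i^{-1}b_if_i,
\]
changes $d(q_j,q_{j+1})$ by a bounded amount. Now $\tilde g_i$, $\tilde s_i$,
and $\tilde b_i$ lie in $\Gamma_v$, and the last two range over a finite set.

In case (a) of Proposition~\ref{trees}, all $b_i$ are trivial, so there is
nothing to minimize. The $j$-th summand of \eqref{minformula} is comparable to
the function $D$ of two lines in $\Gamma_v$. This group is the mapping torus of
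a polynomially growing automorphism of $G_v$, which is undistorted and of
smaller rank. The lemma follows by induction.

In case (b), write $\tilde s_i=t_vu_i$ with $u_i\in G_v$. Then $u_i$ normalizes
$\langle\tilde b_i\rangle$, so $u_i$ and $\tilde b_i$ are powers of a common
nontrivial element $\rho_i$, taken from a finite set. As $t_v$ centralizes
$G_v$, we obtain
\[
 d(q_j,q_{j+1})=
 |\rho_j^{-\alpha}\,\tilde g_j^{-1}\tilde g_{j+1}\,\rho_{j+1}^{\alpha'}|+O(1),
\]
where $\alpha$ and $\alpha'$ are linear forms in $n,k_j,k_{j+1}$ with bounded
integer coefficients. Applying Lemma~\ref{axes} to each summand gives
\[
 D_{x,y}(n)\asymp a+\min_{\mathbf k\in\Z^r}
 \|\mathbf u+n\mathbf v+M\mathbf k\|_1.
\]
Here $a\geq r+1$, $\mathbf u,\mathbf v\in\R^{2r+2}$, and each row of the matrix
$(\mathbf v\,|\,M)$ has uniformly bounded $\ell^1$-norm. Rounding a real vector
$\mathbf k$ changes the norm by $O(r+1)$, so we may minimize over $\R^r$
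instead. Thus $D_{x,y}(n)\asymp F(n):=a+N(\mathbf u+n\mathbf v)$, where the
seminorm $N$ is the $\ell^1$-distance to the image of $M$. Let $p\in\Z$
minimize $F$. Then
\[
 F(n)\leq F(p)+|n-p|N(\mathbf v)\leq2F(p)+F(n)\leq3F(n).
\]
Since $N(\mathbf v)\lesssim r+1\leq F(p)$, we get
$D_{x,y}(n)\asymp F(p)+N(\mathbf v)(1+|n-p|)$.
\end{proof}

From now on we fix a vertex $o$ of $T$. The next lemma replaces a line whose
generator has an axis by one whose generator fixes a vertex.

\begin{lem}\label{loxo}
Let $s$ have height one and translate along an axis $\Lambda\subset T$, and let
$x_n=s^n$. There are an element $\tau$ of height one that fixes a vertex, an
integer $\nu\geq1$, and $\tau$-lines $z^k$, $k\in\Z$, with the following
properties.
\begin{enumerate}
\item $D_{x,z^k}(n)\asymp(1+|n-k|)^\nu$.
\item If $y$ is a line and the projection of $\{y_no:n\in\Z\}$ to $\Lambda$ has
diameter at most $R$, then $D_{x,z^k}\lesssim D_{x,y}$ for some $k$, with a
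constant depending only on $s$ and $R$.
\end{enumerate}
\end{lem}

\begin{proof}
We choose a segment $I\subset\Lambda$ and an element $\tau$ of height one that
fixes it pointwise. In case (a), let $I$ be any edge $e$. In case (b), there
are consecutive edges $e,e'$ of $\Lambda$ with $G_e\cap G_{e'}=1$, for
otherwise every finite segment of $\Lambda$ would have nontrivial stabilizer.
We let $I=e\cup e'$ and $\tau=t_v$, where $v$ is the common vertex. Put
$z^k_n=s^k\tau^{n-k}$. We claim that for $a,b\in Gt^n$,
\begin{equation}\label{gate}
 s^kI\subset[ao,bo]\quad\Longrightarrow\quad
 d(a,b)=d(a,z^k_n)+d(z^k_n,b)+O(1).
\end{equation}
Translating by $(z^k_n)^{-1}$, we may assume that $k=n=0$. In case (a),
$X_0(e)$ is a point. In case (b), $X_0(e)$ and $X_0(e')$ are orbits of $G_e$
and $G_{e'}$, hence quasigeodesics without a common limit point. In both cases,
Lemma~\ref{cross} shows that a geodesic from $a$ to $b$ passes within a bounded
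distance of $1$. This proves \eqref{gate}.

Identify $\Lambda$ with $\R$ so that $s$ adds $1$, and let $\pr$ be the
projection of $T$ to $\Lambda$. As $\tau$ fixes $I$, there is an integer
$c\geq1$ such that $I\subset[-c,c]$, $|\pr(x_no)-n|\leq c$, and
$|\pr(z^k_no)-k|\leq c$ for all $n$ and $k$.

To prove (1), we may take $k=0$. By Lemma~\ref{elliptic}, the single function
$F=D_{z^0,z^{2c}}$ is comparable to $(1+|n|)^{\nu-1}$ for some $\nu\geq1$. Let
$n=2cm>0$, and note that $x_n=z^n_n$. For $j\geq1$, the segment
$[z^0_no,z^{2c(j+1)}_no]$ contains $s^{2cj}I$. Repeated use of \eqref{gate}
gives
\[
 D_{x,z^0}(n)=\sum_{j=0}^{m-1}F(n-2cj)+O(m).
\]
We also have $D_{x,z^0}(n)\gtrsim m$ by Lemma~\ref{cross}. So $D_{x,z^0}(n)$ is
comparable to the sum, and hence to $n^\nu$. Negative multiples of $2c$ are
treated in the same way. The remaining $n$ follow because consecutive values of
$D_{x,z^0}$ are comparable.

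For (2), choose integers $k$ and $c'$, with $c'$ depending only on $R$ and $s$,
such that $|\pr(y_no)-k|\leq c'-c$ for all $n$. If $\pm(n-k)\geq c'+2c$, then
$[x_no,y_no]$ contains $s^{k\pm c'}I$. By \eqref{gate} and (1),
\[
 D_{x,y}(n)\gtrsim D_{x,z^{k\pm c'}}(n)\asymp(1+|n-k|)^\nu.
\]
For all other $n$, the right side is bounded and $D_{x,y}(n)\geq1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{polyprop}]
Let $\sigma$ and $\sigma'$ be the generators of $x$ and $y$. Their translation
lengths are bounded in terms of $\Omega$. If $\sigma$ fixes a vertex, then
$\{x_no\}$ has uniformly bounded diameter. Otherwise, this set is uniformly
close to the axis of $\sigma$. The same holds for $\sigma'$ and $y$.

Suppose first that both generators have axes, and that these share a segment
longer than a large constant depending on $\Omega$. The commutator of $\sigma$
and $\sigma'$ lies in $G$ and fixes a long segment, so it is trivial. After a
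translation, $x_0=1$ and $\sigma=s$. The element $\rho=\sigma^{-1}\sigma'\in G$
translates the axis of $s$ by a bounded amount, and it is determined by this
translation. So only finitely many $\rho$ occur. We have
$D_{x,y}(n)=1+|\rho^ny_0|$. If $\rho=1$, this is constant. Otherwise
$n\mapsto\rho^n$ is a quasigeodesic, so
$D_{x,y}(n)\asymp|\rho^py_0|+1+|n-p|$, where $p$ minimizes $D_{x,y}$.

In all other cases, whenever one generator has an axis, the other line has
uniformly bounded projection to it. If $\sigma$ fixes a vertex, put $x'=x$.
Otherwise let $x'$ be the line provided by Lemma~\ref{loxo}(2), after
translation by $x_0$. Define $y'$ in the same way. Then $D_{x,x'}$ and
$D_{y',y}$ are $\lesssim D_{x,y}$, so the triangle inequality gives
\[
 D_{x,y}\asymp D_{x,x'}+D_{x',y'}+D_{y',y}.
\]
The outer summands form polynomially tame families by Lemma~\ref{loxo}(1). The
middle one does by Lemma~\ref{elliptic}, because only finitely many elements
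$\tau$ are involved.
\end{proof}

\section{Proof of the main result}\label{pfsec}

We return to an arbitrary automorphism $\phi$, replaced by a power as in
Theorem~\ref{dk}. We first pass from relative length to word length in
elementary hallways.

\begin{lem}\label{elem}
Fix $C$ and $R$. The functions $n\mapsto d(x_n,y_n)$, where $x,y$ are
$C$-tracks in $X$ that bound a $(C,R)$-elementary hallway in $\hX$, form a tame
family.
\end{lem}

\begin{proof}
Let $\ell_n=\hd(x_n,y_n)$. For a coset $Y$ of $H_i$, define $Y_n$ by
\eqref{flow}, write $\phi_Y=\phi_i$, and put
\[
 h^Y_n=\pi_{Y_n}(x_n)^{-1}\pi_{Y_n}(y_n)\in H_i.
\]
For each $n$, the map $Y\mapsto Y_n$ permutes the peripheral cosets. So
Theorem~\ref{relhyp}(3) reads
\begin{equation}\label{df}
 d(x_n,y_n)\asymp\ell_n+\sum_{Y:\,|h^Y_n|>B}|h^Y_n|,
\end{equation}
and the sum has at most $\ell_n$ terms.

Up to bounded distance, $\pi_Y(g)$ is the unique point of $Y$ that is close to
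all geodesics from $g$ to $Y$ in $X$. By the Morse lemma, the points
$\phi(\pi_{Y_n}(x_n))c_i$ and $\pi_{Y_{n+1}}(x_{n+1})$ of $Y_{n+1}$ are
therefore uniformly close, and likewise for $y$. Thus
$h^Y_{n+1}=u_n\phi_Y(h^Y_n)v_n$ with $u_n,v_n\in H_i$ of bounded length.
Proposition~\ref{polyprop}, applied to generators of the $H_i$, gives
$\nu\geq 1$ such that $|\phi_i^n(h)|\lesssim(1+|n|)^{\nu-1}|h|$ for all
$h\in H_i$ and $n\in\Z$. Adding up the errors, we find that
\begin{equation}\label{drift}
 |h^Y_n|=|\phi_Y^{n-m}(h^Y_m)|+O\bigl((1+|n-m|)^\nu\bigr)
 \qquad(m,n\in\Z).
\end{equation}

Let $\mathcal Y$ be the set of cosets with $|h^Y_0|>B$. It has at most $R$
elements. We claim that
\begin{equation}\label{split}
 d(x_n,y_n)\asymp\ell_n+\sum_{Y\in\mathcal Y}|\phi_Y^n(h^Y_0)|.
\end{equation}
By symmetry, let $n\geq0$. By \eqref{drift}, the contribution of $\mathcal Y$
to \eqref{df} differs from the sum in \eqref{split} by $O((1+n)^\nu)$. This is
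$O(\ell_n)$ by Corollary~\ref{grow}(2).

If $Y\notin\mathcal Y$ contributes to \eqref{df}, let $m\in[1,n]$ be the first
positive time with $|h^Y_m|>B$. Then $|h^Y_{m-1}|\leq B$, so
$|h^Y_n|\lesssim(1+n-m)^\nu$ by \eqref{drift}. At most $\ell_m$ cosets have a
given value of $m$. By Corollary~\ref{grow}(2), their total contribution is at
most a constant times
\[
 \sum_{m=1}^n(1+n-m)^\nu\ell_m\lesssim
 \ell_n\sum_{j\geq0}(1+j)^\nu\mu^{-j}\lesssim\ell_n.
\]
This proves \eqref{split}. The lemma now follows from
Propositions~\ref{relprop} and~\ref{polyprop}.
\end{proof}

Next we cover a wide hallway by elementary ones, in the manner of \cite{MS}.

\begin{prop}\label{wide}
For each $C$ there is $M$ such that the functions $n\mapsto d(x_n,y_n)$, where
$x,y$ are $C$-tracks in $X$ with $\hd(x_n,y_n)\geq M$ for all $n$, form a tame
family.
\end{prop}

\begin{proof}
Take $C'$ from Lemma~\ref{sections} for the graph $X$, and let $A=A(C')$ and
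$M=A+2$. Parametrize the slices in $X$ by maps $\gamma_n$ as in
Lemma~\ref{sections}(3). Define the \emph{girth} of a pair
$(\theta,\theta')\in[0,1]^2$ by
\[
 b(\theta,\theta')=\inf_{n\in\Z}\ell_n,\qquad\text{where }
 \ell_n=\hd(\gamma_n(\theta),\gamma_n(\theta')).
\]
Each $\ell_n$ is continuous in $(\theta,\theta')$, so $\{b<M\}$ is open. We
claim that $\{b>M\}$ is open too. At a point of this set, $\ell_n\to\infty$ as
$n\to\pm\infty$ by Corollary~\ref{grow}(2). Choose $N$ with
$\ell_{\pm N}>A\ell_0$. These two inequalities, and the inequalities $\ell_n>M$
for $|n|\leq N$, persist in a neighborhood. There, Corollary~\ref{grow}(1) with
$R=\ell_0$ gives $\ell_n>\ell_0$ for $|n|\geq N$. This proves the claim. It
follows that $b$ takes the value $M$ on every path from $\{b<M\}$ to
$\{b\geq M\}$.

Let $\theta_0=0$. As long as $b(\theta_j,1)\geq M$, choose
$\theta_{j+1}\in(\theta_j,1]$ with $b(\theta_j,\theta_{j+1})=M$. Each step uses
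a segment of length at least $M$ in the slice $[x_0,y_0]$, so we arrive at some
$\theta_r$ with $b(\theta_r,1)<M$. Since $b(0,1)\geq M$, there is
$\theta<\theta_r$ with $b(\theta,1)=M$. The intervals $[\theta_j,\theta_{j+1}]$
partition $[0,\theta_r]$, and $[\theta,1]$ covers the rest of $[0,1]$. Hence
\[
 d(\gamma_n(\theta),\gamma_n(1))+
 \sum_{j=0}^{r-1}d(\gamma_n(\theta_j),\gamma_n(\theta_{j+1}))
\]
lies between $d(x_n,y_n)$ and $2d(x_n,y_n)$. Each summand belongs to a pair of
$C'$-tracks of girth $M$. Moving these tracks to vertices changes distances by
at most $1$. After a shift in time, they then bound a $(C',M+2)$-elementary
hallway, and Lemma~\ref{elem} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tech}]
Let $g\neq1$. If $g$ is conjugate to $h\in H_i$, then $\phi^n(g)$ is conjugate
to $\phi_i^n(h)$, and
\[
 \|\phi^n(g)\|\asymp\lim_{m\to\infty}\frac1m|\phi_i^n(h^m)|.
\]
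These functions form a tame family by Proposition~\ref{polyprop} and
Lemma~\ref{compress}.

Otherwise, none of the elements $g_n=\phi^n(g)$ is conjugate into any $H_i$.
Consider a geodesic triangle in $X\cup\partial G$ whose vertices are $1$ and
the two fixed points of $g_n$. Let $x_n\in G$ be uniformly close to its three
sides. The quasi-isometry $\phi$ takes the vertices of the $n$-th triangle to
those of the next, so $x$ is a $C$-track in $X$ with $C$ independent of $g$.
For every $m$, the sequence $y_n=g_n^mx_n$ is also a $C$-track, because
$\phi(y_n)=g_{n+1}^m\phi(x_n)$.

Take $M$ from Proposition~\ref{wide}, and fix $m\geq M/\epsilon$. By
Theorem~\ref{relhyp}(4), $\hd(x_n,y_n)\geq M$ for all $n$, so the functions
$d(x_n,y_n)$ form a tame family. Since $x_n$ is uniformly close to a geodesic
joining the fixed points of $g_n$, we have
\[
 d(x_n,y_n)=m|g_n|_\infty+O(1)=m\|g_n\|+O(1).
\]
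Both $d(x_n,y_n)$ and $\|g_n\|$ are at least $1$, and $m$ does not depend on
$g$. Thus $\|\phi^n(g)\|\asymp d(x_n,y_n)$, and the theorem follows.
\end{proof}

\end{document}
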